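# Non SUSY one–step unification with the standard particle content

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a four dimensional renormalizable gauge theory with a single coupling constant which breaks in one step to the standard model with one Higgs doublet, and which unifies the measured gauge couplings without supersymmetry. The group is $[SU(3)]^{11}\rtimes Z_{11}$ and $\sin^2\theta_W=3/7$ at unification. The three families belong to one irreducible multiplet, there are no fractional charges, and the gauge coupling is asymptotically free. We give the Higgs potential, its vacuum and all the one–loop threshold corrections, and find unification near $5\times10^{16}$ GeV. No smaller $[SU(N)]^n$ with bifundamental fermions and ordinary charges has this normalization of the couplings.

---

The three gauge couplings of the standard model (SM) fail to meet when hypercharge is normalized as in $SU(5)$. The normalization, however, depends on the unifying group $G$. At the unification scale $\alpha_i=c_i\alpha$, where $i=1,2,3$ labels $U(1)_Y$, $SU(2)_L$ and $SU(3)_c$, and the numbers $k_i=c_i^{-1}$ are fixed by the embedding.

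Pérez-Lorenzana, Ponce and Zepeda [1] treated the $c_i$ as free parameters. They found that $\{c_1,c_2,c_3\}=\{39/50,1,1\}$ unifies the SM at one loop near $10^{17}$ GeV, but no known grand unified theory (GUT) had these values. Their non supersymmetric solutions needed $7\pm1$ light Higgs doublets at $10^{13}$ GeV, or $2\pm1$ doublets at $10^7$ GeV.

Barger, Jiang, Langacker and Li [2] showed that at two loops the required ratio is $k_1:k_2:k_3=4:3:3$ (see also [3]). They obtained it from a seven dimensional supersymmetric orbifold, with SM fermions placed by hand on a brane, and remarked that product groups allow non canonical values. In four dimensions, the scan of simple groups in [4] found only the canonical ratio. The recent $SU(12)$ theory of Agrawal, Nee and Reig [5] has $\sin^2\theta_W=1/2$, and its unification requires vector-like matter far below the GUT scale.

Is there an ordinary four dimensional GUT, with one coupling, that has the ratio $4:3:3$ and leaves only the SM below the unification scale? We know of none in the literature, and we construct one here, with

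$$\{c_1,c_2,c_3\}=\{\tfrac3{16},\tfrac14,\tfrac14\}.\tag{1}$$

Our approach embeds trinification [6] diagonally in $[SU(3)]^n$. This device is not new: it was used for unification at the TeV scale in orbifold quivers [7,8], and in the replicated models of [9]. What is new is the theory realizing (1), its minimality, and its explicit vacuum and thresholds.

Without Yukawa terms, the two–loop equations of the SM are [10]

$$\frac{d\alpha_i^{-1}}{d\ln\mu}=-\frac{\beta_i}{2\pi}-\sum_j\frac{\beta_{ij}\alpha_j}{8\pi^2},\qquad
\beta_i=\begin{pmatrix}41/6\\-19/6\\-7\end{pmatrix},\quad
\beta_{ij}=\begin{pmatrix}199/18&9/2&44/3\\3/2&35/6&12\\11/6&9/2&-26\end{pmatrix}.$$

At $m_t=173.34$ GeV the $\overline{MS}$ couplings are $g_Y=0.35830$, $g_2=0.64779$ and $g_3=1.1666$ [11], so that $\alpha_i^{-1}=(97.885,\,29.946,\,9.233)$. If $\bar\alpha_i$ is the one–loop solution, one iteration gives

$$\alpha_i^{-1}(\mu)=\bar\alpha_i^{-1}(\mu)-\frac1{4\pi}\sum_j\frac{\beta_{ij}}{\beta_j}\ln\frac{\bar\alpha_j(\mu)}{\alpha_j(m_t)} .$$

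At $\mu=3\times10^{16}$ GeV we have $\bar\alpha_i^{-1}=(62.229,\,46.470,\,45.759)$, and the corrections are $(-0.375,\,-0.291,\,+0.414)$. Hence

$$\tfrac34\alpha_1^{-1}=46.39,\qquad\alpha_2^{-1}=46.18,\qquad\alpha_3^{-1}=46.17,\tag{2}$$

whereas $\frac35\alpha_1^{-1}=37.1$.

Two of the three unification conditions fix $\alpha$ and the scale. The third concerns the combination

$$\Delta=\alpha_2^{-1}-\tfrac{69}{291}\,\alpha_1^{-1}-\tfrac{199}{291}\,\alpha_3^{-1},$$

which does not run at one loop and vanishes for the ratio $4:3:3$. From (2),

$$\Delta_{\rm exp}=-0.06\pm0.04.\tag{3}$$

The error is mostly that of $\alpha_s(m_Z)=0.1184\pm0.0007$. The omitted top Yukawa term changes $\Delta$ by less than $0.02$.

**Analysis of the rings.** Take $G=[SU(3)]^n\rtimes Z_n$, where $Z_n$ permutes the factors cyclically and forces a single coupling. Let the left-handed fermions be

$$\psi=\bigoplus_{j\in Z_n}\psi_j,\qquad \psi_j\sim(3_j,\bar3_{j+1}).$$

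This is one irreducible multiplet of $G$. It is anomaly free, because each factor (node) sees three triplets and three antitriplets. We embed the SM by letting the triplet of each node decompose in one of three ways:

$$C=(3,1)_0,\qquad L=(1,2)_{-1/6}+(1,1)_{1/3},\qquad R=(1,1)_{-2/3}+2\,(1,1)_{1/3}.$$

An embedding is then a cyclic word with $p$ letters $C$, $q$ letters $L$ and $r$ letters $R$. Summing traces over the nodes,

$$k_3=p,\qquad k_2=q,\qquad k_1=2\,{\rm Tr}\,Y^2=\tfrac13(q+4r).\tag{4}$$

The implications are:

1: *The number of families is a winding number.* Read the word as a closed walk on the triangle $C\to L\to R\to C$. The three forward steps give $C\bar L$, $L\bar R$ and $R\bar C$, which together are one trinification family. Backward steps give their conjugates, and repeated letters give real representations. A closed walk crosses the three edges the same net number of times, and this is the net number of families. Three families therefore require $p,q,r\ge3$. Every such triple occurs, by repeating letters in $(CLR)^3$.

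2: *Eleven nodes are singled out by the data.* Eliminating $\alpha$ and the scale from the one–loop equations and (4) gives

$$q=0.748\,p+0.350\,r .$$

For $(p,q,r)=(4,4,3)$ the right side is $4.04$. Every other triple with $p,q,r\geq3$ and $n\le11$ misses by at least $0.29$. The triple $(4,4,3)$ gives (1).

We adopt the word

$$\begin{array}{c|ccccccccccc}j&0&1&2&3&4&5&6&7&8&9&10\\\hline &C&L&C&L&R&C&L&R&C&L&R\end{array}\tag{5}$$

which has ten forward steps and one backward step, and so winds three times.

**Analysis of the group.** The minimality is not limited to rings. Consider any chiral, anomaly free $[SU(N)]^n$ theory with a common coupling, whose charged fermions are bifundamentals connecting all the nodes. Assume that there are no fractional charges, meaning that $Q+t/3$ is an integer for every fermion of color triality $t$. We show that *the ratio $4:3:3$ requires $\dim G\ge88$, with equality only for $[SU(3)]^{11}$ with four nodes $C$, four $L$ and three $R$*, up to conjugation of nodes.

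Let $Z=T_{3L}+Y+T_c$, with the color generator $T_c={\rm diag}(\frac13,\frac13,-\frac23)$. The assumption says that $e^{2\pi iZ}=1$ on every bifundamental. It follows that $e^{2\pi iZ}$ is a scalar on the fundamental representation of each node. After conjugating some nodes, connectedness makes it the same scalar $e^{2\pi im/N}$ on all of them.

On one node the eigenvalues of $Z$ are $m/N+n_a$, with integers $n_a$ whose sum is $-m$. Since $\sum n_a^2\equiv m \pmod 2$, that node has $\frac12{\rm Tr}Z^2\equiv m(N-m)/2N \pmod 1$. Summing over nodes, with $k_2=k_3=k$ and $k_1=4k/3$,

$$\frac{k_1}4+\frac{k_2}4+\frac{k_3}3=\frac{11k}{12}\equiv\frac{n\,m(N-m)}{2N}\pmod 1 .\tag{6}$$

This is a field theory analogue of Schellekens' condition [12].

Color requires $N\ge3$. For $n=2$, anomaly cancellation makes the bifundamentals vector-like, so $n\geq3$. Thus $\dim G\le88$ leaves three cases. In each, a node holds at most one color triplet, so $k\le n$.

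1: $N=5$, $n=3$. Equation (6) requires $12\,|\,k$, which is impossible.

2: $N=4$, $3\le n\le5$. Equation (6) requires $3\,|\,k$, so $k=3$. It then requires $m$ odd and $3n\equiv6\pmod 8$, which is impossible.

3: $N=3$, $n\le11$. Equation (6) requires $4\,|\,k$. A colored node is $C$ or its conjugate, so we may take $m=1$. This excludes nodes that are weak triplets, for which $m=0$. There are therefore $k$ colored nodes and $k$ other nodes containing a weak doublet, so $k=4$ and $k_1=16/3$.

A doublet node has $Y={\rm diag}(z,z,-2z)$ with $z\in-\frac16+\mathbb Z$. It contributes $\frac13$ to $k_1$ if it is $L$, and at least $\frac{25}3$ otherwise. Any remaining node has hypercharges in $\frac13+\mathbb Z$. It contributes $\frac43$ if it is $R$, and at least $\frac{16}3$ otherwise. The only solution is four $L$ and three $R$, as claimed.

**NOTE.** The assumption on charges is needed. Let $W$ consist of three singlets with $Y=\frac16,\frac16,-\frac13$. Three copies of the ring $CWCLWLR$ give three families and $k_i=(\frac83,2,2)$, together with fractionally charged vector-like fermions.

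**Analysis of the vacuum.** We must now show that a $Z_{11}$ invariant potential selects (5). A field on the chord $(j,k)$ is a complex $3\times3$ matrix $M$, transforming as $U_jMU_k^\dagger$, with kinetic term ${\rm Tr}\,|DM|^2$. The scalars are

$$\Phi^1_j,\ \Phi^2_j\ \text{ on }(j,j+1),\qquad X_j\ \text{ on }(j,j+2),\qquad\Sigma_j\ \text{ on }(j,j+3),\qquad\Omega_j\ \text{ on }(j,j+6),$$

and real gauge singlets $\sigma_j$. Each ring of bifundamentals has Dynkin index 3 at each node. Above the unification scale, therefore,

$$2\pi\,\frac{d\alpha^{-1}}{d\ln\mu}=11-\tfrac23\cdot3-\tfrac13\cdot15=4>0,$$

and the gauge coupling is asymptotically free at one loop.

For a function $f$ on $Z_{11}$, write $[f]_j=\sum_kf(j-k)\,\sigma_k$. Let $1_I$ and $1_J$ be the indicator functions of $I=\{2,\dots,9\}$ and $J=\{3,6,9\}$. Let $\rho(2)=1/x$, $\rho(3)=\rho(4)=1$, and $\rho=0$ elsewhere, with $x>0$ a parameter. Finally define $(M\times M')_{ia}=\epsilon_{ijk}\epsilon_{abc}M_{jb}M'_{kc}$ and ${\rm cof}\,M=\frac12M\times M$.

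We take $V_0=\lambda\sum|F|^2$, summed over all entries of the following expressions $F$, for all $j$ and for $a=1,2$:

$$\begin{array}{ll}
{\rm(a)}&\sigma_j(\sigma_j-v),\qquad v\,(\sum_k\sigma_k-v)\\
{\rm(b)}&{\rm cof}\,\Sigma_j-v\Sigma_j^*,\qquad{\rm Tr}\,\Sigma_j^\dagger\Sigma_j-3v[1_I]_j\\
{\rm(c)}&\Sigma_j\Sigma_{j+3}-v\,\Omega_j\\
{\rm(d)}&{\rm cof}\,\Phi_j^a,\qquad\Phi^1_j\times\Phi^2_j,\qquad\Phi_j^1\Phi_j^{2\dagger}\\
{\rm(e)}&{\rm Tr}\,\Phi_j^{a\dagger}\Phi_j^a-v[1_J]_j,\qquad(v-[1_J]_j)\,\Phi^a_j\\
{\rm(f)}&\Sigma_j\Phi^a_{j+3}-\Phi^a_j\Sigma_{j+1}\\
{\rm(g)}&\Sigma_jX_{j+1}^\dagger-v\,\Phi^1_j\\
{\rm(h)}&\Omega_j\Sigma_{j+6}-[\rho]_j\,X^\dagger_{j+9}.
\end{array}$$

Each $F$ is covariant and at most quadratic, so $V_0$ is $G$ invariant, renormalizable and non negative. We solve $F=0$ in order.

By (a), after a $Z_{11}$ shift, $\sigma_k=v\delta_{k0}$, so that $[f]_j=vf(j)$.

By (b), $\Sigma_j=0$ for $j\notin I$. For $j\in I$, the identity $M^T{\rm cof}M=\det M\cdot 1$ shows that $\Sigma_j/v\in SU(3)$. These eight chords form the open chains $2\text{–}5\text{–}8\text{–}0$, $3\text{–}6\text{–}9\text{–}1$ and $4\text{–}7\text{–}10$. They can all be gauged to $v\cdot1$, which leaves $SU(3)_C\otimes SU(3)_L\otimes SU(3)_R$ embedded as in (5). Equation (c) then fixes $\Omega$.

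By (e) and (f), $\Phi^a_j$ vanishes for $j\notin J$ and takes a common value for $j\in J$. By (d) and (e), that value is $v\,\ell_ar_a^\dagger$, with unit vectors satisfying $r_1\perp r_2$ and $\ell_1\parallel\ell_2$. The group $SU(3)_L\otimes SU(3)_R$ rotates these two matrices to $vE^1$ and $vE^2$, where $E^1=E_{33}$ and $E^2=E_{32}$ are matrix units.

Finally, (g) for $j\in I$ fixes $X_3,\dots,X_{10}$, and (h) for $j=2,3,4$ fixes $X_0,X_1,X_2$. The remaining equations read $0=0$. The global minima of $V_0$ thus form a single orbit of $G$:

$$\Sigma_{2,\dots,9}=\Omega_{2,\dots,6}=X_1=v\cdot1,\quad X_0=xv\cdot1,\quad X_{4,7,10}=vE^1,\quad\Phi^a_{3,6,9}=vE^a,\tag{7}$$

with the other chords zero. The $Z_{11}$ is broken by $\sigma$. The unbroken continuous group is $SU(3)\times U(2)$. Dividing by the diagonal $Z_3$, which acts trivially on all fields, gives the SM group with its usual $Z_6$ quotient.

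There are no accidental massless scalars. A massless mode must solve the linearized equations. Then (a) gives $\delta\sigma=0$. Equation (b) makes $\delta\Sigma_j$ zero for $j\notin I$, and traceless antihermitian, hence pure gauge, for $j\in I$. The steps above then express every other fluctuation through $\delta\Phi^a_3$.

For $j\in J$, let $A^k_j$, $B^k_j$ and $\chi^k_j$ be the weak doublets in column $k$ of $\delta\Phi^1_j$, $\delta\Phi^2_j$ and $\delta X^\dagger_{j+1}$. On each of these chords, (d) contributes $\lambda v^2$ times

$$2|A^1|^2+2|A^2|^2+2|B^1|^2+2|B^3|^2+|A^3-B^2|^2+|\delta\Phi^1_{32}+\delta\Phi^{2*}_{33}|^2 ,\tag{8}$$

and (e) fixes the two norms. This leaves $36-22-2=12$ real directions. They are exactly the $16-4$ Goldstone modes of $SU(3)_L\otimes SU(3)_R\to U(2)$.

**Analysis of the spectrum.** We complete the theory with gauge singlet fermions $S_j^a$ and the terms

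$$V=V_0-2\kappa\sum_j{\rm Re}\det\Phi^1_j,$$

$$-\mathcal L_Y=\sum_j\Big[y\,{\rm Tr}(\psi_j\psi_{j+1}X_j^\dagger)+h\,{\rm Tr}(\Phi_j^{1T}{\rm cof}\,\psi_j)+\sum_a\big(f\,S^a_j\,{\rm Tr}(\Phi_j^{a\dagger}\psi_j)+m_SS_j^aS_j^a\big)\Big]+{\rm h.c.}$$

1: *Scalars.* Since ${\rm cof}\,\Phi^1_j=0$ in (7), the $\kappa$ term leaves that point stationary. It affects only the doublets $A^1$, $A^2$, which mix only with $\chi^1$, $\chi^2$. Put $A^\pm=(A^1\pm\epsilon A^{2*})/\sqrt2$, with $\epsilon$ the antisymmetric $2\times2$ matrix, and define $\chi^\pm$ likewise. Their mass terms are $\lambda v^2$ times

$$\Big(2\mp\frac{\kappa}{\lambda v}\Big)\sum_{j\in J}|A_j^\pm|^2+|A^\pm_6-A_3^\pm|^2+|A_9^\pm-A_6^\pm|^2+\sum_{j\in J}|\chi_j^\pm-A_j^\pm|^2.\tag{9}$$

For $0\le\kappa<2\lambda v$, the orbit (7) remains a strict local minimum. As $\kappa\to2\lambda v$, exactly one doublet becomes light: the one with all $A_j^+$ and $\chi_j^+$ equal. This is the usual single fine tuning of a non supersymmetric GUT.

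2: *Quarks.* The backward link $\psi_1$ pairs with $x\psi_0+\psi_2$. This makes one vector-like quark doublet heavy, with mass $yv\sqrt{1+x^2}$, and leaves three light ones. Let $D_j$ be the weak singlet quark in $\psi_j$ for $j=0,2,5,8$, and let $D_j^c$ be the third row of $\psi_j$ for $j=1,4,7,10$. Their mass term is

$$yv\,[D_1^c(xD_0+D_2)+D_{10}^cD_0+D_4^cD_5+D_7^cD_8],$$

with determinant $\pm(yv)^4$. The first two rows of $\psi_{4,7,10}$ stay light and are the three $u^c$ and $d^c$.

3: *Leptons.* In $\psi_{3,6,9}$, the doublets in columns 1 and 2 pair with mass $hv$. The two neutral singlets and all the $S$ become heavy through $f$ and $m_S$. The doublet in column 3 and $e^c$ stay light.

The light spectrum is therefore exactly that of the SM. The light Higgs doublet has non zero components in all of $\Phi^1_{3,6,9}$ and $X_{4,7,10}$, so every charged fermion has a Yukawa coupling. The only colored gauge bosons are octets, so none mediates proton decay.

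**Analysis of the thresholds.** One–loop matching [13] gives

$$\alpha_i^{-1}(v)=k_i\alpha^{-1}(v)+\frac1{12\pi}\sum T_i\,\big[21\ln P_V-4\ln P_F-\ln P_S-2n_V\big].\tag{10}$$

The sum runs over types of SM multiplet, and $T_i$ is the index, halved for real multiplets. For each type, $P_V$, $P_F$ and $P_S$ are the products of $M^2/v^2$ over the $n_V$ heavy vectors, $n_F$ heavy Dirac fermions and $n_S$ physical heavy scalars. The weight of a multiplet in $\Delta$ is $\tau=T_2-\frac{69}{291}T_1-\frac{199}{291}T_3$.

The table gives the results at $\kappa=2\lambda v$. We omit a factor $g^2=4\pi\alpha$ per vector, $y^2$ per quark, $h^2$ per lepton and $\lambda$ per scalar.

| multiplet | $291\tau$ | $n_V;\ P_V$ | $n_F;\ P_F$ | $n_S;\ P_S$ |
|---|---|---|---|---|
| $(3,2)_{1/6}$ | $226$ | | $1;\ 1+x^2$ | $16;\ 4\cdot12\cdot21\cdot123$ |
| $(3,1)_{2/3}$ | $-383/2$ | | | $12;\ 64(13+4x^2)$ |
| $(3,1)_{-1/3}$ | $-245/2$ | | $4;\ 1$ | $40;\ 4\cdot21\cdot191\cdot32(143+32x^2)\cdot256(13+3x^2)$ |
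| $(1,2)_{1/2}$ | $111$ | $4;\ 583/4$ | $3;\ 1$ | $43;\ 12^3\cdot30^2\cdot840\cdot120\cdot2332$ |
| $(1,1)_1$ | $-69$ | $6;\ 98$ | | $18;\ 12\cdot16\cdot49\cdot128$ |
| real $(8,1)_0$ | $-597/2$ | $3;\ 32(1+x^2)$ | | $9;\ 512(1+x^2)/x^4$ |
| real $(1,3)_0$ | $291$ | $3;\ 64$ | | $9;\ 1024$ |

The fermion entries were found above. To derive the others, set $v=1$ and let the letters denote fluctuations. Apart from the $\kappa$ term, the scalar mass terms are the squares of the linear parts of the $F$. A field which occurs in only one linear form, with unit coefficient, can be removed together with that form without changing the determinant.

1: *Chords with zero expectation value.* This rule removes $X_{2,3,5,6,8,9}$. The remaining forms are:

- from (b): $\Sigma_0$, $\Sigma_1$, $\Sigma_{10}$;
- from (c): $\Sigma_0-\Omega_{0,8}$, $\Sigma_1-\Omega_{1,9}$, $\Sigma_{10}-\Omega_{7,10}$;
- from (e): $\Phi_j^a$ for $j\notin J$;
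- from (f): $\Sigma_0E^a$, $\Phi^a_1$, $\Phi_1^a-E^a\Sigma_{10}$, and $\Phi^a_{j+3}-\Phi^a_j$ for $j=2,4,5,7,8$;
- from (g): $\Sigma_0-\Phi_0^1$, $\Phi^1_1$, $x\Sigma_{10}-\Phi^1_{10}$;
- from (h): $\Sigma_0$, $\Sigma_1$, $\Omega_{0,1,7,8,9,10}$.

Eliminating the two $\Omega$ attached to a $\Sigma$ gives a factor 4 and lowers the diagonal entry of that $\Sigma$ by one. Eliminating $\Phi_1^1$ and $\Phi^2_1$ gives factors 4 and 3. Without its coupling to $\Sigma$, the chain $\Phi_{2,5,8,0}$ has determinant 21 and end minor 13. For the chain $\Phi_{4,7,10}$ these numbers are 8 and 5.

Let $s$ be the diagonal entry left for $\Sigma$. The block of $\Sigma_0$ with its $\Phi^1$ chain has determinant $34s-13$, where $s=4$ for the weak doublet and $s=6$ for the singlet. The block of $\Sigma_{10}$ has determinant $13s-5x^2$, where $s-x^2=2,\frac83,\frac{11}4$ for rows $1,2,3$. These factors give the first three lines of the table. The block of $\Sigma_1$ gives 12 for each of its three doublets and for its charged singlet.

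2: *Doublets which do not mix with gauge modes.* The path with three vertices has Laplacian eigenvalues $0,1,3$. By (8) and (f), $B^1$ and $B^3$ each give $2\cdot3\cdot5=30$. In (9), the minus combination gives $4\cdot5\cdot7$. The plus combination is the Laplacian of a tree with six vertices, whose non zero eigenvalues have product 6. Together they give 840.

3: *Blocks containing Goldstone modes.* Gauge away coordinates on which the broken gauge parameters act with unit Jacobian. The product of the non zero eigenvalues is then the determinant of the remaining block times $\det\Gamma$, where $\Gamma$ is the Gram matrix of the gauge directions. In (7), the chords proportional to the identity join the $C$, $L$ and $R$ nodes into complete graphs, whose Laplacians we call $K_4$, $K_4$ and $K_3$.

*Octets.* One edge of $K_4$ has weight $x^2$, and the matrix-tree theorem gives $\det\Gamma=8(1+x^2)$ and $P_V=4\det\Gamma$. Gauging away the antihermitian parts of the three $\Sigma$ leaves the determinant $4^3/x^4$. The weak triplets are the case $x=1$.

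*Doublets.* Here $\Gamma=2K_4+{\rm diag}(1,2,3,3)$ on the nodes $1,3,6,9$, so $\det\Gamma=2332$. Gauge away $A^3_3$ and the doublets in the third column of $\Sigma_{3,6,9}$. Then (b) gives $2^3$. The forms in $A^3$ and $B^2$ make a $2\times3$ ladder, which has 15 spanning trees. The product is 120.

*Charged singlets.* There are two blocks, with $\Gamma=2K_3+1$ and $\Gamma=2K_3+2$, whose determinants are 49 and 128. After gauge fixing, (b) gives $2^2$ in each.

For the doublets and charged singlets the vector mass matrix is $g^2\Gamma/2$. This completes the table.

Inserting the table in (10), the theory predicts

$$\begin{aligned}\Delta_{\rm th}={}&0.266+0.029\ln g+0.193\ln y-0.243\ln h+0.011\ln\lambda-0.627\ln\frac{1+x^2}2-0.109\ln x\\&+0.0175\ln\frac{13+4x^2}{17}+0.0112\ln\frac{(143+32x^2)(13+3x^2)}{2800}.\end{aligned}\tag{11}$$

As a check, a common rescaling of $g$, $y$, $h$ and $\sqrt\lambda$ rescales all the heavy masses and leaves (11) unchanged, as it must.

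Take $y=h=\lambda=1$. Then $\Delta_{\rm th}=0.27$ at $x=1$, and $\Delta_{\rm th}=-0.07$ at $x=3/2$. The latter agrees with (3), and by continuity the central value is reached at $x\simeq1.49$. At $x=3/2$, with $g\simeq1.07$, the threshold terms in (10) are $2.74$, $2.53$ and $2.86$ for $i=1,2,3$. Comparison with (2) then gives

$$v\simeq5\times10^{16}\ {\rm GeV},\qquad\alpha^{-1}(v)\simeq11 .$$

No large or small ratio enters the heavy spectrum, so the breaking occurs in one step. The scale lies below the Planck mass and above the $10^{16}$ GeV required in [1] for proton stability, which here concerns only scalar exchange.

We conclude that one–step unification needs neither supersymmetry, nor extra light particles, nor extra dimensions. The normalization sought in [1], in its two–loop form [2], is that of a renormalizable theory whose three families lie in a single multiplet. Its group is the smallest possible among $[SU(N)]^n$ theories with bifundamental fermions and ordinary charges.

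The analysis uses two–loop running, one–loop matching and the tree level potential. The thresholds are larger than the experimental error, so the agreement fixes one parameter of order one and is not a parameter free prediction of $\alpha_s$. We have not studied the running of the Yukawa and quartic couplings above $v$. The monopoles and $Z_{11}$ domain walls must be diluted by inflation.

Finally, we have not fitted the fermion masses or the Higgs quartic coupling. At the point studied, the quark Yukawa matrices are diagonal and not hierarchical. Site dependent terms $[f]_j\det\Phi_j^1$ change the composition of the light doublet, and the operator ${\rm Tr}(\psi_{j+2}\Sigma_j^\dagger\psi_j\Phi^1_{j+1})/M_P$ mixes the families. Whether such terms reproduce the observed flavor pattern remains open.

**References**

[1] A. Pérez-Lorenzana, W. A. Ponce and A. Zepeda, hep-ph/9808357.

[2] V. Barger, J. Jiang, P. Langacker and T. Li, hep-ph/0503226 and hep-ph/0504093.

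[3] K. R. Dienes, Phys. Rept. **287**, 447 (1997); J. Schwichtenberg, arXiv:1808.10329.

[4] R. M. Fonseca, Nucl. Phys. B **897**, 757 (2015).

[5] P. Agrawal, M. Nee and M. Reig, arXiv:2611.24671.

[6] A. de Rújula, H. Georgi and S. L. Glashow, in *Fifth Workshop on Grand Unification* (World Scientific, 1984); K. S. Babu, X.-G. He and S. Pakvasa, Phys. Rev. D **33**, 763 (1986).

[7] P. H. Frampton and C. Vafa, hep-th/9903226; P. H. Frampton, hep-ph/0208044.

[8] T. W. Kephart and H. Päs, hep-ph/0402228.

[9] C. D. Carone, hep-ph/0503069.

[10] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B **222**, 83 (1983).

[11] D. Buttazzo et al., JHEP **12** (2013) 089, arXiv:1307.3536.

[12] A. N. Schellekens, Phys. Lett. B **237**, 363 (1990).

[13] S. Weinberg, Phys. Lett. B **91**, 51 (1980); L. J. Hall, Nucl. Phys. B **178**, 75 (1981).
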